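\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setenumerate[0]{label=(\alph*)}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{question}[subsubsection]{Question}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\fpbar}{\overline{\FF}_p}
\newcommand{\Ncal}{\mathcal N}
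\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\uk}{\underline k}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title[Counting Siegel eigensystems mod $p$]{Ghitza's exponent is optimal: Counting Siegel eigensystems mod $p$ via trace forms and Rankin--Selberg convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the growth exponent of the number $\Ncal(p)$ of Hecke eigensystems of Siegel modular forms mod $p$ of fixed genus $g\geq 2$, fixed level and arbitrary weight. Ghitza proved that $\Ncal(p)=O(p^{g^2+g+1})$. We show that, for every $\varepsilon>0$, one has $\Ncal(p)\geq p^{g^2+g+1}(\log p)^{-g^2-g-\varepsilon}$ on a set of primes of density one. For every odd $n\geq5$ and a set of primes $p$ of density one, we also obtain $p^{(n^2+3)/4-o(1)}$ semisimple $n$-dimensional mod $p$ Galois representations of $\QQ$ unramified outside $p$.
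\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper is about the size of the mod $p$ automorphic spectrum of $\GSp_{2g}$. At fixed level, Siegel modular forms of all weights give infinitely many systems of Hecke eigenvalues over $\CC$, but only finitely many over $\fpbar$. The reason is that every mod $p$ system already occurs on the superspecial locus, which is a finite set. This geometric argument bounds the number of systems from above. It says nothing about how many of the eigenforms on the superspecial locus have the same eigenvalues, so it gives no lower bound.

We obtain a lower bound with the same exponent as the geometric upper bound. Each eigensystem that is lost on reduction mod $p$ lowers the rank of a trace form, and so raises the order to which its determinant vanishes at $p$. This determinant is a nonzero integer independent of $p$, and we bound its size using $L$-functions.

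\subsection{Counting eigensystems mod \texorpdfstring{$p$}{p}}
Fix integers $g\geq2$ and $N\geq3$. Throughout, put
\[
n:=2g+1,\qquad d:=g^2+g.
\]
For a prime $p\nmid N$, let $\Ncal(p)$ be the number of systems of prime-to-$Np$ Hecke eigenvalues occurring in Siegel modular forms over $\fpbar$ of genus $g$, principal level $N$ and any vector-valued weight (see \ref{sec-modp}).

\subsubsection{Ghitza's bound}
Generalizing a theorem of Serre \cite{Serre}, Ghitza \cite{Ghitza1} identified these systems with those of algebraic modular forms on a quaternionic unitary group. He then deduced an explicit upper bound \cite[Theorem 1, Corollary 2]{Ghitza2}. For fixed $g$ and $N$, it gives
\begin{equation}\label{eq-upper}
\Ncal(p)=O(p^{d+1}).
\end{equation}
The exponent $d+1$ is the dimension of a Borel subgroup of $\GSp_{2g}$. Upper bounds for other Shimura varieties were proved by Reduzzi \cite{Reduzzi} and Terakado--Yu \cite{TY}.

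\subsubsection{The problem of lower bounds}
For elliptic modular forms of level one, the upper bound is asymptotic to $p^3/48$. Khare \cite[\S8]{Khare} asked whether this is the true asymptotic, and Centeleghe conjectured that it is. See \cite[\S\S1,~3]{Centeleghe}, which also records an unpublished lower bound of order $p^2$ due to Serre. For $g\geq2$, the works cited above give upper bounds only, and they leave open even the exponent in the analogue of Khare's question:

\begin{question}\label{q-main}
Is the exponent $d+1$ in \eqref{eq-upper} optimal?
\end{question}

\subsection{The growth exponent}
We answer \ref{q-main} affirmatively for all $g\geq2$ and $N\geq3$. The main result bounds the set of primes at which $\Ncal(p)$ is small.

\begin{theorem}\label{th-main}
There are constants $c,C,K_0>0$, depending only on $g$ and $N$, such that for every integer $K\geq K_0$,
\[
\sum_{\substack{p\nmid N\\ \Ncal(p)<c\,pK^d}}\log p\ \leq\ CK\log K.
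\]
\end{theorem}

\begin{corollary}\label{cor-main}\
\begin{enumerate}
\item\label{item-density}
Let $h$ be a positive function with $h(x)\to\infty$ as $x\to\infty$. The primes $p$ satisfying
\[
\Ncal(p)\geq\frac{p^{d+1}}{h(p)(\log p)^d}
\]
have natural density one.
\item\label{item-sparse}
Let $0<\vartheta<1$. The number of primes $p\leq P$ with $\Ncal(p)<p^{1+\vartheta d}$ is $O_{\vartheta}(P^{\vartheta})$.
\item\label{item-exponent}
The ratio $\log\Ncal(p)/\log p$ has upper limit $g^2+g+1$. It converges to this value along a set of primes of density one.
\end{enumerate}
\end{corollary}

We know of no earlier lower bound for $\Ncal(p)$ whose exponent grows quadratically with $g$, even along a sequence of primes.

\begin{remark}
The result determines the exponent, not the exact order of magnitude. We do not remove the power of $\log p$, and we do not show that the exceptional set in \ref{cor-main}\ref{item-density} is finite. In particular, it remains open whether $\Ncal(p)\gg p^{d+1}$ for all $p$.
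\end{remark}

\subsection{Congruences in small weight}
The eigensystems that we produce are twists of reductions of cusp forms for $\Sp_{2g}(\ZZ)$. Consider the weights $K\geq k_1\geq\dots\geq k_g\geq g+1$. Let $D(K)$ be the total dimension of the spaces of cusp forms for $\Sp_{2g}(\ZZ)$ of these weights. Let $D_p(K)\leq D(K)$ be the number of distinct mod $p$ eigensystems obtained by reducing their eigenforms.

\begin{theorem}\label{th-weight}
One has $D(K)\asymp K^d$. There is a constant $C'$, depending only on $g$ and $N$, such that for every $0<\varepsilon<1$ and all $K$ sufficiently large in terms of $\varepsilon,g,N$,
\[
\sum_{\substack{p\nmid N\\ D_p(K)<(1-\varepsilon)D(K)}}\log p\ \leq\ \frac{C'}{\varepsilon}K\log K.
\]
\end{theorem}

Thus if $K\to\infty$ and $K=o(P/\log P)$, then $D_p(K)\sim D(K)$ for almost all primes $p\in(P,2P]$. In this range, congruences are rare enough to give an asymptotic formula.

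\subsection{Galois representations unramified outside \texorpdfstring{$p$}{p}}
Let $R_n(p)$ be the number, possibly infinite, of isomorphism classes of continuous semisimple representations $\Gal(\overline\QQ/\QQ)\to\GL_n(\fpbar)$ unramified outside $p$. Sums of characters show that $R_n(p)\gg_n p^n$. Note that $d+1=(n^2+3)/4$.

\begin{theorem}\label{th-galois}
Let $n\geq5$ be odd and let $\varepsilon>0$. For a set of primes $p$ of density one,
\[
R_n(p)\geq p^{(n^2+3)/4}(\log p)^{-(n^2-1)/4-\varepsilon}.
\]
\end{theorem}

\subsection{Approach to the lower bound}\label{sec-approach}
\subsubsection{Counting in characteristic zero}
Arthur's classification attaches self-dual cusp forms on $\GL_n$ to almost all of the Siegel eigenforms counted by $D(K)$. They form a Galois-stable family $\Fcal(K)$ of size $\asymp K^d$.

\subsubsection{The vanishing order of the discriminant}
A reduced finite flat $\ZZ$-algebra of rank $r$ and discriminant $\Delta$ has at least $r-\ord_p\Delta$ points over $\fpbar$. This inequality underlies Centeleghe's computations for elliptic modular forms \cite[\S5]{Centeleghe}. We use the same inequality for a lattice of Hecke operators acting in all weights up to $K$ at once, and we sum it over all $p$.

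\subsubsection{The size of the discriminant}
For the sum to be useful when $K$ is close to $p$, one needs $\log|\Delta|$ to be about $rK$, where $r=|\Fcal(K)|$. It is not enough to find small Hecke operators which distinguish the members of $\Fcal(K)$: polynomials of degree up to $r-1$ in them might be needed to reach full rank. We show that operators of norm $K^{O(1)}$ already \emph{span} all functions on $\Fcal(K)$, and this yields $\log|\Delta|\ll rK\log K$. The proof combines the almost-orthogonality argument of Duke--Kowalski \cite{DK} with Brumley's use of Cauchy's identity to bound Rankin--Selberg coefficients from below \cite{Brumley}.

\subsection{Outline}
\S\ref{sec-background} fixes notation and states the results that we quote. The family $\Fcal(K)$ is counted in \S\ref{sec-family}. The main estimate is proved in \S\ref{sec-disc}. The theorems above are deduced from it in \S\ref{sec-lower}.

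\section{Notation and background}\label{sec-background}
\subsection{Generalities}
The letters $p,\ell$ denote primes and $K$ denotes a large integer. Unless indicated otherwise, implied constants depend only on $g$ and $N$. View $\overline\QQ$ inside $\CC$. For each $p$, fix an embedding $\overline\QQ\to\overline\QQ_p$. An algebraic number is called $p$-integral if its image is integral; it then has a reduction in $\fpbar$. For a semisimple conjugacy class $\gamma$ in $\GL_m(\CC)$, write $e_j(\gamma):=\tr\wedge^j\gamma$.

\subsection{Siegel modular forms}
\subsubsection{Weights}
Let $\Gamma:=\Sp_{2g}(\ZZ)$. For a highest weight $\uk=(k_1\geq\dots\geq k_g)$ of $\GL_g$, let $M_{\uk}\supset S_{\uk}$ be the spaces of modular forms and cusp forms for $\Gamma$ of weight $\uk$. Put
\[
\Wcal(K):=\{\uk : K\geq k_1\geq\dots\geq k_g\geq g+1\},\qquad I(\uk):=\{0,\pm(k_1-1),\dots,\pm(k_g-g)\}.
\]
So $D(K)=\sum_{\uk\in\Wcal(K)}\dim S_{\uk}$. For $\uk\in\Wcal(K)$, the dimension of $S_{\uk}$ is the number, with multiplicity, of cuspidal representations of $\Sp_{2g}$ which are unramified at all primes and whose archimedean component is the holomorphic discrete series of weight $\uk$. In the standard representation of the dual group $\SO_n$, their infinitesimal character has eigenvalues $I(\uk)$.

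Call $\uk$ \emph{regular} if $k_1>\dots>k_g>g+1$. Call a finite set $I=-I$ of integers \emph{spaced} if its distinct elements differ by at least $2$. If $\uk$ is regular, then $I(\uk)$ is spaced.

\subsubsection{Hecke operators}\label{sec-hecke}
Let $\nu$ be the similitude character and let $\Hcal_\ell$ be the spherical Hecke algebra of $\GSp_{2g}(\QQ_\ell)$ over $\ZZ[1/\ell]$. An eigenform in $S_{\uk}$ is a common eigenvector $F$ of all the $\Hcal_\ell$. Let $c_\ell(F)$ be the image of its Satake parameter in $\SO_n(\CC)\subset\GL_n(\CC)$.

The group $\SO_n$ is the adjoint quotient of the dual group of $\GSp_{2g}$. So the weights of its representations lie in the coroot lattice of $\GSp_{2g}$. By the integral form of the Satake isomorphism \cite[\S3]{Gross}, there are therefore elements $T_{\ell,j}\in\Hcal_\ell$, supported on double cosets with $\nu\in\ZZ_\ell^\times$, such that every eigenform satisfies
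\begin{equation}\label{eq-T}
T_{\ell,j}F=e_j(c_\ell(F))F\qquad(1\leq j\leq n).
\end{equation}
The classical, adelic and geometric normalizations of the Hecke action differ by powers of $|\nu|$ and by inversion of double cosets. Neither change affects $T_{\ell,j}$.

\subsubsection{Eigensystems mod $p$}\label{sec-modp}
Let $p\nmid N$. Let $\mathcal A_{g,N}$ be the moduli scheme over $\ZZ_{(p)}$ of principally polarized abelian schemes of dimension $g$ with level $N$ structure. An algebraic representation $\tau$ of $\GL_g$ turns the Hodge bundle $\mathbb E$ into a vector bundle $\mathbb E_\tau$. An \emph{eigensystem mod $p$} is a collection $\theta$ of ring homomorphisms $\Hcal_\ell\to\fpbar$, for $\ell\nmid Np$, which is realized on a common eigenvector in $H^0(\mathcal A_{g,N}\otimes\fpbar,\mathbb E_\tau)$ for some $\tau$.

Let $B$ be the quaternion algebra over $\QQ$ ramified at $p$ and $\infty$, with maximal order $\mathcal O$. Let $G'=\GU_g(B)$ be the similitude group of the standard positive definite hermitian form on $B^g$. Let $U$ be the level subgroup which is principal of level $N$ away from $p$, and which at $p$ is the kernel of $\GU_g(\mathcal O_p)\to\GU_g(\FF_{p^2})$.

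\begin{theorem}[Ghitza {\cite[Theorem 1.1]{Ghitza1}}; see also \cite{TY}]\label{th-ghitza}
The eigensystems mod $p$ are exactly the eigensystems of algebraic modular forms mod $p$ on $G'$ of level $U$, whose weight is any irreducible representation of $\GU_g(\FF_{p^2})$.
\end{theorem}

\subsection{Self-dual cusp forms}
\subsubsection{Level one representations}\label{sec-levelone}
Let $I$ be a spaced set with $m$ elements. Let $\Pi(I)$ be the set of self-dual cuspidal automorphic representations of $\GL_m$ over $\QQ$ which are of orthogonal type, are unramified at all primes and have infinitesimal character $I$. For odd $m$, orthogonality is automatic. Write $c_\ell(\pi)$ for the Satake parameter of $\pi\in\Pi(I)$.

The central character of $\pi$ has order at most $2$ and is unramified at all primes, hence is trivial. Thus $\det c_\ell(\pi)=1$. It also follows that $|\Pi(I)|=1$ if $m=1$. If $m=2$ then $\Pi(I)$ is empty, because trivial central character forces symplectic type.

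By Clozel's purity lemma \cite[Lemme 4.9]{Clozel}, the archimedean parameter of $\pi$ is the sum of the two-dimensional representations of the Weil group induced from $(z/\bar z)^w$, for $0<w\in I$, and, if $0\in I$, of a character of order at most $2$.

For $m\geq3$, let $H_m$ be the split group $\Sp_{m-1}$ if $m$ is odd, and the split group $\SO_m$ if $m$ is even. We need the following special case of the endoscopic classification \cite[Theorems 1.5.1, 1.5.2]{Arthur}. Its level one form is made explicit in \cite[\S\S3,~9]{CR} and \cite[\S5]{CT}.

\begin{theorem}[Arthur]\label{th-arthur}
Let $\uk$ be regular.
\begin{enumerate}
\item\label{item-param}
For every eigenform $F\in S_{\uk}$, there are a partition $I(\uk)=I_1\sqcup\dots\sqcup I_s$ into nonempty spaced sets and $\pi_i\in\Pi(I_i)$ such that $c_\ell(F)=\bigoplus_ic_\ell(\pi_i)$ for all $\ell$.
\item\label{item-multone}
An eigenform $F\in S_{\uk}$ is determined up to a scalar by the classes $c_\ell(F)$.
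\item\label{item-occurs}
For every $\pi\in\Pi(I(\uk))$, there is an eigenform $F\in S_{\uk}$ with $c_\ell(F)=c_\ell(\pi)$ for all $\ell$.
\item\label{item-descent}
Let $I$ be spaced with $m=|I|\geq3$. Every $\pi\in\Pi(I)$ is the standard transfer of a discrete automorphic representation of $H_m$ which has $H_m(\widehat\ZZ)$-fixed vectors and is in the discrete series at infinity. The transfer preserves Satake parameters and infinitesimal characters.
\end{enumerate}
\end{theorem}

\begin{remark}
No nontrivial Arthur $\SL_2$ occurs in \ref{item-param}, since $I(\uk)$ contains no consecutive integers. No sign condition occurs in \ref{item-occurs} or \ref{item-descent}, since a cuspidal parameter has trivial global component group. The inputs which \cite{Arthur} left to later work include the local results established in \cite{AGIKMS} and the twisted weighted fundamental lemma, for which see \cite{HD}. We use the classification only through \ref{th-arthur}.
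\end{remark}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}\label{sec-RS}
Let $\uk,\uk'\in\Wcal(K)$ be regular, let $\pi\in\Pi(I(\uk))$ and let $\pi'\in\Pi(I(\uk'))$. Put
\[
L(s,\pi\times\pi'):=\prod_\ell\det\bigl(1-\ell^{-s}c_\ell(\pi)\otimes c_\ell(\pi')\bigr)^{-1}.
\]
Let $\Gamma_\RR$ be the usual real Gamma factor. The following facts are due to Jacquet, Piatetski-Shapiro, Shalika, Shahidi, M\oe glin--Waldspurger and Gelbart--Shahidi; see \cite{JS} and the account in \cite{Cogdell}.
\begin{enumerate}[label=\textbf{L.\arabic*}]
\item\label{L-bound}
The eigenvalues of $c_\ell(\pi)$ have absolute value at most $\ell^{1/2}$. In particular, the Dirichlet series $L(s,\pi\times\pi')$ is dominated by $\zeta(\Re s-1)^{n^2}$ for $\Re s>2$.
\item\label{L-FE}
The completed function $\Lambda(s)=L(s,\pi\times\pi')\prod_{j=1}^{n^2}\Gamma_\RR(s+\kappa_j)$ satisfies $\Lambda(s)=\pm\Lambda(1-s)$. By \ref{sec-levelone}, the $\kappa_j$ are integers with $0\leq\kappa_j\leq2K$.
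\item\label{L-entire}
If $\pi\neq\pi'$, then $\Lambda(s)$ is entire and bounded in vertical strips.
\end{enumerate}
In \ref{L-FE} and \ref{L-entire} we have used that both representations are self-dual, of conductor one and with trivial central character.

\section{A large family in characteristic zero}\label{sec-family}
Let $\Fcal(K)$ be the union of the sets $\Pi(I(\uk))$ over all regular $\uk\in\Wcal(K)$.

\subsection{Dimension estimates}
\begin{lemma}\label{lem-lower}
For large $K$, one has $D(K)\gg K^d$.
\end{lemma}
\begin{proof}
Let $A$ be the connected complex Siegel variety of principal level $3$, and let $\mathcal P\to A$ be the frame bundle of the Hodge bundle. Let $Y$ be the quotient of $\mathcal P$ by a maximal unipotent subgroup $U_g\subset\SL_g$. It is irreducible of dimension
\[
\frac{g(g+1)}2+g^2-\frac{g(g-1)}2=d.
\]
The variety $\mathcal P/\SL_g$ is quasi-affine, since it is the $\mathbf G_m$-torsor of the ample line bundle $\det\mathbb E$. The map $Y\to\mathcal P/\SL_g$ is locally trivial with quasi-affine fiber $\SL_g/U_g$. Hence $Y$ is quasi-affine, and its ring of regular functions is a domain of transcendence degree $d$. The same holds for the subring $R$ of invariants under the finite group $\Sp_{2g}(\FF_3)$.

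Every irreducible representation of $\GL_g$ occurs exactly once in the ring of functions on $\GL_g/U_g$. By Koecher's principle, $R=\bigoplus_{\uk}M_{\uk}$, and this decomposition is a grading of the ring $R$. Choose a nonzero scalar-valued cusp form $F_1\in R$; its weight is positive. Extend it to a transcendence basis $F_1,\dots,F_d$ of homogeneous elements. After multiplying $F_2,\dots,F_d$ by a power of $F_1$, we may assume that all their weights have nonnegative entries.

Let $\eta>0$ be small in terms of these weights. The monomials $F_1^{a_1}\cdots F_d^{a_d}$ with $g+1\leq a_i\leq\eta K$ are linearly independent and have weights in $\Wcal(K)$. They are cusp forms, being multiples of $F_1$. There are $\gg K^d$ of them.
\end{proof}

Define $\delta(2a+1):=a^2$ and $\delta(2b):=b^2-b$. For $m\geq3$, the integer $\delta(m)$ is the number of positive roots of $H_m$.

\begin{lemma}\label{lem-upper}
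For every $\uk\in\Wcal(K)$, one has $\dim S_{\uk}\ll K^{g^2}$. For every nonempty spaced set $I\subset[-K,K]$ with $|I|\leq n$, one has $|\Pi(I)|\ll K^{\delta(|I|)}$.
\end{lemma}
\begin{proof}
Let $3\leq m\leq n$ and let $V$ be an irreducible algebraic representation of $H_m$. Consider the discrete automorphic representations of $H_m$ with $H_m(\widehat\ZZ)$-fixed vectors whose archimedean component is a discrete series with the infinitesimal character of $V$. They are cuspidal \cite{Wallach} and have nonzero relative Lie algebra cohomology with coefficients in $V^\vee$. Cuspidal cohomology injects into the cohomology of the locally symmetric space \cite{Borel}. So their number, with multiplicity, is at most $\sum_i\dim H^*(\Gamma_i,V^\vee)$, for a finite list of arithmetic groups $\Gamma_i$ depending only on $m$.

Each $\Gamma_i$ has a subgroup of finite index with a finite classifying complex \cite{BS}. The sum is therefore $\ll\dim V$. If the infinitesimal character of $V$ has entries in $[-K,K]$, then $\dim V\ll K^{\delta(m)}$ by Weyl's dimension formula.

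Taking $m=n$ gives the first assertion. At most two representations $V$ have infinitesimal character $I$ in the standard representation, so \ref{th-arthur}\ref{item-descent} gives the second assertion when $|I|\geq3$. The cases $|I|\leq2$ were noted in \ref{sec-levelone}.
\end{proof}

\begin{proposition}\label{prop-count}
One has $D(K)=|\Fcal(K)|+O(K^{d-1})$. For large $K$, both $D(K)$ and $|\Fcal(K)|$ are $\asymp K^d$.
\end{proposition}
\begin{proof}
There are $O(K^g)$ weights in $\Wcal(K)$, and $O(K^{g-1})$ of them are not regular. By \ref{lem-upper}, $D(K)\ll K^d$ and the non-regular weights contribute $O(K^{d-1})$.

Let $\uk$ be regular. The space $S_{\uk}$ has a basis of eigenforms. By \ref{th-arthur}\ref{item-param}--\ref{item-occurs},
\[
0\leq\dim S_{\uk}-|\Pi(I(\uk))|\leq\sum\prod_{i=1}^s|\Pi(I_i)|,
\]
where the sum is over the $O(1)$ partitions of $I(\uk)$ into $s\geq2$ nonempty spaced sets. In each partition, the part containing $0$ has odd size $2a+1$. The other parts have even sizes, which add up to $2b$ with $b\geq1$ and $a+b=g$. Hence
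\[
\sum_i\delta(|I_i|)\leq a^2+b^2-b\leq g^2-1.
\]
By \ref{lem-upper}, the sum is $O(K^{g^2-1})$. Summing over $\uk$ proves the first assertion. The second then follows from \ref{lem-lower}.
\end{proof}

\subsection{Rationality and integrality}
\begin{lemma}\label{lem-integral}
Let $\pi\in\Fcal(K)$.
\begin{enumerate}
\item\label{item-galois}
For each $\sigma\in\Aut(\CC)$, there is a unique ${}^\sigma\pi\in\Fcal(K)$ with $e_j(c_\ell({}^\sigma\pi))=\sigma(e_j(c_\ell(\pi)))$ for all $\ell,j$. This defines an action of $\Aut(\CC)$ on $\Fcal(K)$.
\item\label{item-int}
If $\alpha$ is an eigenvalue of $c_\ell(\pi)$, then $\ell^{K+g}\alpha$ is an algebraic integer.
\end{enumerate}
\end{lemma}
\begin{proof}
The double coset of $\diag(\ell,\dots,\ell,1,\dots,1)$, with $j$ entries equal to $\ell$, acts on the spherical line of $\pi_\ell$ by $\ell^{j(n-j)/2}e_j(c_\ell(\pi))$. Since $n$ is odd, the exponent is an integer and $\pi$ is regular algebraic. By self-duality, inverting the double coset does not change this eigenvalue.

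By \cite[Th\'eor\`eme 3.13]{Clozel}, the $\sigma$-conjugate of the finite part of $\pi$ is the finite part of a cuspidal representation ${}^\sigma\pi$. As the base field is $\QQ$, it has the same infinitesimal character as $\pi$. It is unramified at all primes and has the stated Satake parameters. Strong multiplicity one shows that it is self-dual and unique. This proves \ref{item-galois}.

Suppose that $\pi\in\Pi(I(\uk))$. Then $\pi$ contributes to $H^*(\SL_n(\ZZ),V)$, where $V$ is the representation of $\GL_n$ of highest weight
\[
(k_1-g-1,\dots,k_g-g-1,\,0,\,g+1-k_g,\dots,g+1-k_1);
\]
see \cite[\S3]{Clozel}. The representation $V\otimes\det^K$ is polynomial, so it contains a lattice $V_\ZZ$ stable under all integer matrices. The double coset above acts on the finitely generated group $H^*(\SL_n(\ZZ),V_\ZZ)$. Hence its eigenvalue
\[
\ell^{jK+j(n-j)/2}e_j(c_\ell(\pi))
\]
is an algebraic integer. For $j\geq1$ we have $(n-j)/2\leq g$. So the characteristic polynomial of $\ell^{K+g}c_\ell(\pi)$ has algebraic integer coefficients, which proves \ref{item-int}.
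\end{proof}

\section{The discriminant of the family}\label{sec-disc}
By \ref{lem-integral}\ref{item-int}, the numbers $e_j(c_\ell(\pi))$ are $p$-integral for $\ell\neq p$. Say that $\pi,\pi'\in\Fcal(K)$ are \emph{congruent mod $p$} if $e_j(c_\ell(\pi))$ and $e_j(c_\ell(\pi'))$ have the same reduction for all $j$ and all $\ell\nmid Np$. Let $r=|\Fcal(K)|$, and let $r_p\leq r$ be the number of congruence classes. This section proves:

\subsection{The main estimate}
\begin{theorem}\label{th-disc}
For all sufficiently large $K$,
\[
\sum_p(r-r_p)\log p\ \ll\ rK\log K.
\]
\end{theorem}

\subsubsection{Notation}\label{sec-schur}
Let $\Mcal$ be the set of families $\mu=(\mu_\ell)_{\ell\nmid N}$ of partitions with at most $n$ parts, all but finitely many of which are empty. Write $s_{\mu_\ell}$ for the Schur polynomial in $n$ variables, and put
\[
\|\mu\|:=\prod_\ell\ell^{|\mu_\ell|},\qquad s_\mu(\pi):=\prod_\ell s_{\mu_\ell}(c_\ell(\pi)).
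\]
The number $s_\mu(\pi)$ is real, because $\pi$ is unitary and self-dual. The polynomial $s_{\mu_\ell}$ is a sum of at most $n^{|\mu_\ell|}$ monomials of degree $|\mu_\ell|$. Since $n\leq\ell^{n-1}$, the bound \ref{L-bound} gives
\begin{equation}\label{eq-size}
|s_\mu(\pi)|\leq\|\mu\|^n.
\end{equation}
Let $L^N$ denote the $L$-function with the Euler factors at $\ell\mid N$ removed. Cauchy's identity for Schur polynomials, applied at each $\ell\nmid N$, gives an equality of Dirichlet series
\begin{equation}\label{eq-cauchy}
L^N(s,\pi\times\pi')=\sum_{\mu\in\Mcal}s_\mu(\pi)s_\mu(\pi')\|\mu\|^{-s}.
\end{equation}
Finally, fix a smooth function $W\geq0$ supported in $[1/2,2]$ with $W(1)=1$. For $X\geq1$, define the finite sum
\[
G_X(\pi,\pi'):=\sum_{\mu\in\Mcal}W(\|\mu\|/X)\,s_\mu(\pi)s_\mu(\pi').
\]

\subsection{Spanning by operators of small norm}
\begin{lemma}\label{lem-offdiag}
If $\pi,\pi'\in\Fcal(K)$ are distinct, then $G_X(\pi,\pi')\ll K^{2n^2}X^{-3/2}$.
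\end{lemma}
\begin{proof}
Let $s=-3/2+it$. Then $1-s$ is the complex conjugate of $s+4$. The ratio $\Gamma_\RR(z+4)/\Gamma_\RR(z)$ is a constant multiple of $z(z+2)$. So for $0\leq\kappa_j\leq2K$,
\[
\left|\frac{\Gamma_\RR(1-s+\kappa_j)}{\Gamma_\RR(s+\kappa_j)}\right|\ll(K+|t|)^2.
\]
By \ref{L-bound}, we have $L(1-s,\pi\times\pi')\ll1$, and the inverse Euler factors at $\ell\mid N$ are $O(1)$ at $s$. The functional equation \ref{L-FE} therefore gives
\[
L^N(-3/2+it,\pi\times\pi')\ll(K+|t|)^{2n^2}.
\]
By \ref{L-entire}, Stirling's formula and the Phragm\'en--Lindel\"of principle, $L^N(s,\pi\times\pi')$ is entire and has polynomial growth in the strip $-3/2\leq\Re s\leq5/2$.

The Mellin transform $\widetilde W$ is entire and decays rapidly in vertical strips. By \eqref{eq-cauchy} and Mellin inversion, $G_X(\pi,\pi')$ is a constant multiple of the integral of $L^N(s,\pi\times\pi')\widetilde W(s)X^s$ over $\Re s=5/2$. Moving the line to $\Re s=-3/2$ crosses no pole. Thus
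\[
G_X(\pi,\pi')\ll X^{-3/2}\int_\RR(K+|t|)^{2n^2}\,|\widetilde W(-3/2+it)|\,dt\ll K^{2n^2}X^{-3/2}.\qedhere
\]
\end{proof}

From now on, put $x:=1+NK^{2n}$ and $X:=x^n$. Then $X\geq K^{2n^2}$ and $\log X\ll\log K$.

\begin{proposition}\label{prop-span}
For large $K$, the functions $s_\mu$ with $\|\mu\|\leq2X$ span the space of all real-valued functions on $\Fcal(K)$.
\end{proposition}
\begin{proof}
Each column of the $r\times r$ matrix $(G_X(\pi,\pi'))$ is a linear combination of these functions. So it suffices to show that this matrix is invertible.

The integer $x$ is prime to $N$. Define $\mu\in\Mcal$ by letting $\mu_\ell$ have $n$ parts, all equal to $\ord_\ell x$. Then $\|\mu\|=X$. Moreover $s_\mu(\pi)=1$, because each factor is a power of $\det c_\ell(\pi)=1$. All terms of $G_X(\pi,\pi)$ are nonnegative, so $G_X(\pi,\pi)\geq1$.

By \ref{lem-offdiag}, every off-diagonal entry is $O(K^{-n^2})$. By \ref{prop-count}, the absolute values of the off-diagonal entries in a row add up to $O(K^{d-n^2})$. Since $d<n^2$, the matrix is strictly diagonally dominant for large $K$.
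\end{proof}

\subsection{The trace form}
For $\mu\in\Mcal$, put $t_\mu(\pi):=\|\mu\|^{K+g+1}s_\mu(\pi)$. The exponent is one more than integrality requires. The extra factor allows us to use the same operators for every $p$, although congruences are only imposed away from $p$.

\begin{lemma}\label{lem-t}
The number $t_\mu(\pi)$ is an algebraic integer, and $t_\mu({}^\sigma\pi)=\sigma(t_\mu(\pi))$ for all $\sigma\in\Aut(\CC)$. For every $p$, its reduction depends only on the congruence class of $\pi$ mod $p$.
\end{lemma}
\begin{proof}
Each $s_{\mu_\ell}$ is homogeneous of degree $|\mu_\ell|$ with integer coefficients. By \ref{lem-integral}\ref{item-int}, $\|\mu\|^{K+g}s_\mu(\pi)$ is an algebraic integer. Hence so is $t_\mu(\pi)$, and its reduction is zero if $p$ divides $\|\mu\|$.

Moreover, $t_\mu(\pi)$ is a polynomial in the $e_j(c_\ell(\pi))$ with $\ell$ dividing $\|\mu\|$. Its coefficients are integers independent of $\pi$. This gives the Galois equivariance, and also the last assertion when $p$ does not divide $\|\mu\|$.
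\end{proof}

\begin{proof}[Proof of Theorem \ref{th-disc}]
By \ref{prop-span}, we may choose $\mu_1,\dots,\mu_r\in\Mcal$ of norm at most $2X$ such that the functions $t_i:=t_{\mu_i}$ on $\Fcal(K)$ are linearly independent. Let $Q$ be their Gram matrix:
\[
Q_{ij}:=\sum_{\pi\in\Fcal(K)}t_i(\pi)t_j(\pi).
\]
It is real and positive definite. By \ref{lem-t} and \ref{lem-integral}\ref{item-galois}, its entries are algebraic integers fixed by $\Aut(\CC)$, so they lie in $\ZZ$. Thus $\Delta:=\det Q$ is a positive integer.

By \eqref{eq-size}, we have $Q_{ii}\leq r(2X)^{2(K+g+1+n)}$. Since $\log r$ and $\log X$ are $O(\log K)$, Hadamard's inequality gives
\begin{equation}\label{eq-arch}
\log\Delta\leq\sum_{i=1}^r\log Q_{ii}\ll rK\log K.
\end{equation}

Now let $p$ be a prime. Let $v(\pi)\in\fpbar^{\,r}$ be the reduction of the column vector $(t_i(\pi))_i$. The reduction of $Q$ is $\sum_\pi v(\pi)v(\pi)^{\mathsf T}$, so its columns lie in the span of the $v(\pi)$. By \ref{lem-t}, there are at most $r_p$ distinct vectors $v(\pi)$. Hence $Q$ has rank at most $r_p$ mod $p$. At least $r-r_p$ of its elementary divisors are therefore divisible by $p$, and
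\begin{equation}\label{eq-order}
\ord_p\Delta\geq r-r_p.
\end{equation}
Since $\log\Delta=\sum_p(\ord_p\Delta)\log p$, the theorem follows from \eqref{eq-arch} and \eqref{eq-order}.
\end{proof}

\begin{corollary}\label{cor-markov}
For all sufficiently large $K$ and all $0<\varepsilon<1$,
\[
\sum_{p\,:\,r_p<(1-\varepsilon)r}\log p\ \ll\ \varepsilon^{-1}K\log K.
\]
\end{corollary}
\begin{proof}
Every term of the sum in \ref{th-disc} is nonnegative, and each prime counted here contributes more than $\varepsilon r\log p$.
\end{proof}

\section{Lower bounds in characteristic \texorpdfstring{$p$}{p}}\label{sec-lower}
Keep the notation $r,r_p$ of \S\ref{sec-disc}.

\subsection{Reduction and twisting}
Let $p\nmid N$. The \emph{standard part} of an eigensystem $\theta$ mod $p$ is the collection $(\theta(T_{\ell,j}))_{\ell\nmid Np,\,1\leq j\leq n}$.

\begin{lemma}\label{lem-reduce}
The prime-to-$Np$ Hecke eigenvalues of an eigenform $F\in S_{\uk}$ are $p$-integral algebraic numbers, and they reduce to an eigensystem mod $p$. The eigenforms with weights in $\Wcal(K)$ give at least $r_p$ distinct standard parts.
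\end{lemma}
\begin{proof}
Choose an integral model $\tau$ of the representation of highest weight $\uk$, and let $M=H^0(\mathcal A_{g,N},\mathbb E_\tau)$. This is a torsion-free $\ZZ_{(p)}$-module. It is finitely generated by Koecher's principle \cite{Lan} and the properness of toroidal compactifications. The prime-to-$Np$ Hecke operators generate a finite $\ZZ_{(p)}$-subalgebra $\mathbf T$ of $\operatorname{End}(M)$.

The form $F$ gives an eigenvector in $M\otimes\CC$. So its eigenvalues are $p$-integral algebraic numbers, and their reduction is a homomorphism $\theta\colon\mathbf T\to\fpbar$. Since $M$ is a faithful $\mathbf T$-module, Nakayama's lemma shows that $\ker\theta$ lies in the support of $M/pM$. Hence $\theta$ occurs on an eigenvector in $M\otimes\fpbar$. By flatness, this space injects into $H^0(\mathcal A_{g,N}\otimes\fpbar,\mathbb E_\tau)$.

By \eqref{eq-T}, the standard part of $\theta$ consists of the reductions of the $e_j(c_\ell(F))$. The last assertion now follows from \ref{th-arthur}\ref{item-occurs}.
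\end{proof}

\begin{lemma}\label{lem-twist}
For every eigensystem $\theta$ mod $p$, there are at least $(p-1)/2$ eigensystems mod $p$ with the same standard part as $\theta$.
\end{lemma}
\begin{proof}
By \ref{th-ghitza}, $\theta$ is the eigensystem of an algebraic modular form $f$ on $G'$ of level $U$. Let
\[
\chi\colon\mathbf A_f^\times=\QQ_{>0}\times\widehat\ZZ^\times\longrightarrow\FF_p^\times
\]
be the second projection followed by reduction mod $p$. The character $\chi\circ\nu$ of $G'(\mathbf A_f)$ is trivial on $U$. It is also trivial on $G'(\QQ)$, since the hermitian form is definite. For $a\in\ZZ$, the product $(\chi\circ\nu)^af$ is thus an algebraic modular form of level $U$. Its weight is that of $f$ twisted by a character.

This product is again an eigenform. After replacing $a$ by $-a$ if necessary, its eigensystem $\theta_a$ is obtained from $\theta$ by multiplying the eigenvalue of each double coset with $\nu\in\ell^b\ZZ_\ell^\times$ by $\ell^{ab}$. By \ref{th-ghitza}, $\theta_a$ is an eigensystem mod $p$. By \ref{sec-hecke}, it has the same standard part as $\theta$.

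Choose a prime $\ell\nmid Np$ which generates $\FF_p^\times$. The double coset $Z_\ell$ of the scalar matrix $\ell$ is a unit of $\Hcal_\ell$, so $\theta(Z_\ell)\neq0$. Hence $\theta_a(Z_\ell)=\ell^{2a}\theta(Z_\ell)$ takes at least $(p-1)/2$ values.
\end{proof}

\subsection{Application to Siegel eigensystems}
\begin{proof}[Proof of Theorem \ref{th-main}]
By \ref{lem-reduce} and \ref{lem-twist},
\[
\Ncal(p)\geq\frac{p-1}2\,r_p\geq\frac{p\,r_p}4.
\]
By \ref{prop-count}, there is a constant $c>0$ such that $r\geq8cK^d$ for large $K$. So $\Ncal(p)<c\,pK^d$ implies $r_p<r/2$. Apply \ref{cor-markov} with $\varepsilon=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $K_0\leq K\leq P$. By \ref{th-main},
\begin{equation}\label{eq-dyadic}
\#\{p\in(P,2P] : p\nmid N,\ \Ncal(p)<c\,pK^d\}\leq CK.
\end{equation}

For \ref{item-density}, let $P$ be large and put $h_P:=\inf_{y>P}h(y)$. Let $K$ be the least integer $\geq K_0$ such that
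\[
cK^d\geq\frac{(2P)^d}{h_P(\log P)^d}.
\]
Since $h_P\to\infty$, we have $K=o(P/\log P)$. Every prime in $(P,2P]$ which violates the inequality in \ref{item-density} is counted in \eqref{eq-dyadic}. So there are $o(P/\log P)$ such primes. Summing over dyadic intervals and using the prime number theorem proves \ref{item-density}.

For \ref{item-sparse}, let $K$ be the least integer $\geq K_0$ with $cK^d\geq(2P)^{\vartheta d}$. Then $K\ll P^\vartheta$, and we conclude from \eqref{eq-dyadic} in the same way. Part \ref{item-exponent} follows from \eqref{eq-upper} and from \ref{item-density} with $h(y)=\log(2+y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-weight}]
The first assertion is part of \ref{prop-count}. That proposition also gives $D(K)=r(1+O(1/K))$, so $(1-\varepsilon)D(K)\leq(1-\varepsilon/2)r$ for large $K$. By \ref{lem-reduce}, $D_p(K)\geq r_p$. Hence every prime in the sum satisfies $r_p<(1-\varepsilon/2)r$, and \ref{cor-markov} applies.
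\end{proof}

\subsection{Application to Galois representations}
\begin{proof}[Proof of Theorem \ref{th-galois}]
Take $g=(n-1)/2$ and $N=3$. Every $\pi\in\Fcal(K)$ is cuspidal, self-dual and regular algebraic. By \cite{CH}, it has an associated continuous representation $\Gal(\overline\QQ/\QQ)\to\GL_n(\overline\QQ_p)$, which is unramified outside $p$. After a twist by a power of the cyclotomic character, Frobenius at $\ell\neq p$ has the same characteristic polynomial as $c_\ell(\pi)$.

Let $\bar\rho_\pi$ be the semisimplified reduction of this twist. It has trivial determinant. If $\bar\rho_\pi\cong\bar\rho_{\pi'}$, then $\pi$ and $\pi'$ are congruent mod $p$. So the $\bar\rho_\pi$ fall into at least $r_p$ isomorphism classes.

Let $\omega$ be the mod $p$ cyclotomic character, and consider the representations $\bar\rho_\pi\otimes\omega^a$ with $a\in\ZZ/(p-1)\ZZ$. The determinant $\omega^{an}$ leaves at most $n$ possibilities for $a$. Once $a$ is known, the isomorphism class of the twist determines that of $\bar\rho_\pi$. Therefore
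\[
R_n(p)\geq\frac{p-1}{n}\,r_p.
\]
Apart from constants, this is the only property of $\Ncal(p)$ used in the proofs of \ref{th-main} and \ref{cor-main}\ref{item-density}. Both statements thus hold for $R_n(p)$. Take $h(y)=(\log y)^\varepsilon$ for $y\geq2$, and recall that $d=(n^2-1)/4$.
\end{proof}

\end{document}
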